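\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{T-Duality, Jacobi Forms and Integral Graded Hori Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
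In this paper, we measure how far the graded Hori maps of Han and Mathai are from being isomorphisms, for T-dual torus bundles of any rank $n$. On Jacobi forms we diagonalize the graded Hori map and compute its cokernel. Over a closed oriented base, it is an isomorphism on the nonzero levels only if the twisted cohomology vanishes. We then lift the graded Hori maps to twisted K-theory, where their composition is a product of $n$ {\em Jackson derivatives} in place of a power of the Euler operator. The level $m$ map is an isomorphism after inverting $m$, and we find the optimal annihilator of its kernel and cokernel for every rank, nonzero level and dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In string theory, T-duality relates a circle bundle $Z\to X$ with flux $H$ to a second circle bundle $\hat Z\to X$ with flux $\hat H$. Bouwknegt, Evslin and Mathai \cite{BEM} showed that the two backgrounds have isomorphic twisted cohomology and twisted K-theory, up to a shift of degree. For torus bundles, see \cite{BHM,BRS}.

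Elliptic genera lead one to consider all multiples $mH$ of the flux together, since the Witten gerbe modules of Han and Mathai \cite{HM20} have components at every {\bf level} $m\in\Z$. Recording the level by a variable $y$, they assembled the Hori maps for the fluxes $mH$ into {\bf graded Hori maps} $LT$ and $\widehat{LT}$ on twisted de Rham cohomology. Their main theorem \cite[Theorem 2.2]{HM20} has two parts. First, $\widehat{LT}\circ LT=-y\frac{\partial}{\partial y}$, so that $LT$ is invertible on formal series supported on the levels $m\ne0$. Second, $LT$ sends Jacobi forms to Jacobi forms. Coloma, Fiorenza and Landi \cite{CFL} rederived this in rational homotopy theory. The theorem has since been carried to double loop spaces \cite{HM22}, loop spaces \cite{HM25} and spaces of spheres \cite{HM26}. These works concern circle bundles and coefficients of characteristic zero; in \cite{HM26} the duality is compared with K-theory at level one.

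One would like to say that the graded Hori map is an isomorphism {\em between Jacobi forms}, and that the Euler identity holds {\em over the integers}. We show that both statements are false, and we prove the sharp statements that replace them, for torus bundles of any rank $n$.

For Jacobi forms we obtain a {\bf normal form} (Theorem \ref{jacobi}). Let $X$ have finite-dimensional cohomology, and let $b=\dim H^*(Z,H)$. On the nonzero levels, the Jacobi form elements on either side are identified with $b$-tuples of scalar Jacobi forms modulo modular forms, in such a way that
\begin{equation}
LT=\mathrm{diag}\Big(\big(y\tfrac{\partial}{\partial y}\big)^{e_1},\dots,\big(y\tfrac{\partial}{\partial y}\big)^{e_b}\Big),\qquad 0\le e_j\le n.
\end{equation}
Thus $LT$ is injective, and its cokernel is a free module over the ring of modular forms, with an explicit basis. If $X$ is closed and oriented, then
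\begin{equation}
e_1+\dots+e_b=\frac{nb}{2},
\end{equation}
so $LT$ is surjective only when $H^*(Z,H)=0$. The theorem also corrects the weights in the odd case of \cite[Theorem 2.2(ii)]{HM20}; see Remark \ref{weights}.

Over the integers, we consider the {\bf integral graded Hori map}
\[
LT=\bigoplus_m T_m:\ \bigoplus_{m\in\Z}K^*(Z,mH)\cdot y^m\longrightarrow\bigoplus_{m\in\Z}K^{*-n}(\hat Z,m\hat H)\cdot y^m .
\]
Let $\hat L_1,\dots,\hat L_n$ be the line bundles on $X$ associated to $\hat Z$. We prove (Theorem \ref{integral}) that
\begin{equation}\label{introjackson}
\widehat{LT}\circ LT=\pm\nabla_{\hat L_1}\cdots\nabla_{\hat L_n},\qquad \nabla_Lf(y)=\frac{f(Ly)-f(y)}{L-1}.
\end{equation}
The {\bf Jackson derivative} $\nabla_L$ reduces to the Euler operator when $L=1$. It follows that $T_m$ is an isomorphism after inverting $m$. More precisely, if $m\neq0$ and $\dim X\le 2N+1$, then the kernel and cokernel of $T_m$ are annihilated by
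\begin{equation}\label{E}
E_n(m,N)=\prod_{\text{primes }\ell\mid m}\ell^{\,\max\{\,n\,v_\ell(m),\ v_\ell(m)+\lfloor N/(\ell-1)\rfloor\,\}},
\end{equation}
where $v_\ell$ is the $\ell$-adic valuation. This is optimal for every $n$, $m$ and $N$. For example, for the Hopf fibration $S^3\to S^2$ with $H=0$, the cokernel of $T_2$ has an element of order $4$, which an integral Euler identity would forbid. Over a closed spin$^c$ base we also show that, modulo torsion, the image of $T_m$ has index exactly $|m|^{nb/2}$ (Corollary \ref{index}). We do not determine the group structure of the integral cokernel in general.

At the levels $m=\pm1$, the invertibility of $T_m$ is the known T-duality isomorphism \cite{BEM,BS,BRS}, and Dove and Schick \cite{DS} identify its inverse with the dual transformation, even equivariantly. At other levels that theory does not apply, because $(Z,mH)$ and $(\hat Z,m\hat H)$ are in general not T-dual. To prove \eqref{introjackson} we compose integral kernels, as in \cite{Mu,BSS}, and reduce the computation of the composite kernel to projective spaces. The numbers $E_1(m,N)$ go back to the K-theory of lens spaces \cite{KS}.

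Here is the plan of the paper. Section \ref{review} fixes the conventions for T-duality. Section \ref{secjacobi} proves the normal form on Jacobi forms. Section \ref{secK}, which is independent of Section \ref{secjacobi}, treats twisted K-theory. The Appendix contains the arithmetic behind \eqref{E}.

\section{Review of T-duality for torus bundles}\label{review}

Let $\T$ and $\hat\T$ be two copies of $(S^1)^n$, $n\ge1$, and let $\theta_i$ and $\hat\theta_i$ be the standard generators of their first cohomology. Let $\pi:Z\to X$ and $\hat\pi:\hat Z\to X$ be principal $\T$- and $\hat\T$-bundles over a connected base, with projections
\[
Z\xleftarrow{\ p\ }Z\times_X\hat Z\xrightarrow{\ \hat p\ }\hat Z .
\]
We often omit pullbacks from the notation. The symbol $\pm$ denotes a sign depending only on $n$, on degrees and on orientation conventions.

\subsection{Differential forms}
Let $X$ be a manifold. Choose connections $(A_i)$ and $(\hat A_i)$ whose restrictions to the fibres represent $(\theta_i)$ and $(\hat\theta_i)$, with curvatures $(F_i)$ and $(\hat F_i)$. Following \cite{BEM,BHM}, $(Z,H)$ and $(\hat Z,\hat H)$ form a {\bf T-dual pair} if
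\begin{equation}
H=h+\sum_iA_i\wedge\hat F_i,\qquad \hat H=h+\sum_iF_i\wedge\hat A_i,
\end{equation}
for a $3$-form $h$ on $X$ with $dh=-\sum_iF_i\wedge\hat F_i$. The form $\Phi=\sum_iA_i\wedge\hat A_i$ then satisfies $d\Phi=\hat H-H$. The {\bf level $m$ Hori maps} are
\begin{equation}\label{hori}
T_m\omega=\hat p_*(p^*\omega\wedge e^{-m\Phi}),\qquad \hat T_m\omega=p_*(\hat p^*\omega\wedge e^{m\Phi}).
\end{equation}
In fibre integrals we put the vertical forms on the right. With this convention, $T_m$ and $\hat T_m$ intertwine $d+mH$ and $d+m\hat H$.

\subsection{Twisted K-theory}\label{reviewK}
Let $X$ be a CW complex. All cochains are normalized singular cochains with integer coefficients. A twist on a space $Y$ is a $3$-cocycle $H$, that is, a simplicial map to $K(\Z,3)$. An isomorphism $H\to H'$ is a $2$-cochain $u$ with $\delta u=H'-H$, taken modulo coboundaries. It induces $u_*:K^*(Y,H)\to K^*(Y,H')$, and a $2$-cocycle acts as multiplication by the corresponding line bundle.

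We use the standard properties of twisted K-theory \cite{AS,BS,CW}: pullbacks, products, Mayer--Vietoris sequences, and push-forwards along principal torus bundles and along embeddings with framed normal bundle. Push-forwards are functorial, satisfy base change and the projection formula, and are compatible with external products. Tori carry their invariant framings.

A {\bf T-duality triple} of rank $n$ consists of twists $H$ on $Z$ and $\hat H$ on $\hat Z$, and a $2$-cochain $u$ on $Z\times_X\hat Z$ with $\delta u=\hat H-H$, subject to the Poincar\'e condition on each fibre $\T\times\hat\T$:
\begin{equation}\label{poincare}
\big[u-u|_{\T\times1}-u|_{1\times\hat\T}\big]=\sum_i\theta_i\cup\hat\theta_i\quad\text{in }H^2(\T\times\hat\T,\T\vee\hat\T;\Z).
\end{equation}
Here the two restrictions are pulled back along the projections. Up to orientation conventions, this is the condition $\mathcal P(u)$ of \cite{BRS}, so all the triples of that paper are included. Exchanging the two sides and replacing $u$ by $-u$ gives another triple, the {\em reversed} triple.

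We write $L_i$ and $\hat L_i$ for the line bundles on $X$ associated to $Z$ and $\hat Z$, normalized so that their Chern classes are the transgressions of $\theta_i$ and $\hat\theta_i$.

\section{Graded Hori maps on Jacobi forms}\label{secjacobi}

Let $\Gamma\subset SL(2,\Z)$ have finite index, and let $S\subset\Q^2/\Z^2$ be a nonempty finite set of row vectors fixed by $\Gamma$. Any finite set is fixed by some such $\Gamma$. Let $D_S\subset\C\times\bH$ be the union of the divisors $z=\alpha\tau+\beta$ with $(\alpha,\beta)\in S+\Z^2$. A {\bf Jacobi form} of weight $w\in\Z$ and index $0$ (cf.\ \cite{EZ}) will mean a holomorphic function $f(z,\tau)$ on the complement of $D_S$, with poles of finite order along $D_S$, such that
\[
f(z+\lambda\tau+\mu,\tau)=f(z,\tau),\qquad f\Big(\frac{z}{c\tau+d},\frac{a\tau+b}{c\tau+d}\Big)=(c\tau+d)^wf(z,\tau)
\]
for all $(\lambda,\mu)\in\Z^2$ and $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. As in \cite{HM20}, there is no condition at the cusps, and we also allow $f$ to take values in the differential forms on a manifold. The examples of \cite{HM20} are of this kind, with $|S|=1$.

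Put $q=e^{2\pi\sqrt{-1}\tau}$ and $y=e^{-2\pi\sqrt{-1}z}$. For small $\epsilon>0$ the strip $-\epsilon\im\tau<\im z<0$ contains no poles, and there $f$ has a Fourier expansion $\sum_{m\in\Z}f_m(\tau)y^m$ with holomorphic coefficients. This is how we read the expansion in $y$ used in \cite{HM20}. The Euler operator
\[
t=y\frac{\partial}{\partial y}=\frac{\sqrt{-1}}{2\pi}\frac{\partial}{\partial z}
\]
multiplies $f_m$ by $m$ and raises the weight by one.

Let $J=\bigoplus_wJ_w$ be the ring of scalar Jacobi forms. Let $\cM\subset J$ be the ring of modular forms, which are the elements independent of $z$, and put $\bar J=J/\cM$. An element of $\bar J_w$ is determined by its Fourier coefficients with $m\ne0$. We set $\bar J_w=0$ for $w\notin\Z$.

List the points of $S$ as $z_i=\alpha_i\tau+\beta_i$, $0\le i<|S|$. In terms of the Weierstrass functions, put
\[
g_0=\wp(z-z_0),\qquad g_i=\zeta(z-z_i)-\zeta(z-z_0)+\zeta(z_i-z_0)\quad(i\ge1).
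\]

\begin{lemma}\label{free}
The $\cM[t]$-module $\bar J$ is free with basis $g_0,\dots,g_{|S|-1}$.
\end{lemma}
\begin{proof}
For $i\geq1$, the function $g_i$ is elliptic in each of $z,z_i,z_0$ and is homogeneous of degree $-1$ in these variables and the lattice. Since $\Gamma$ fixes the points of $S$, we get $g_i\in J_1$, and likewise $g_0\in J_2$.

Fix $\tau$ and let $f\in J_w$. A unique combination of the $t^kg_i$ with $i\ge1$ has the same principal parts as $f$ at the points $z_i$, $i\ge1$. After subtracting it, a unique combination of the $t^kg_0$ removes the terms of order at least two at $z_0$. The remainder is constant by the residue theorem. The coefficients so obtained are holomorphic in $\tau$, and they are modular by uniqueness.
\end{proof}

Let $M$ be a manifold with a closed $3$-form $H$, and let $s\in\Z$. A {\bf Jacobi cocycle} of degree $s$ is a sum $\omega=\sum_{k\equiv s\ (2)}\omega^{[k]}$, where $\omega^{[k]}$ is an $\Omega^k(M)$-valued Jacobi form of weight $\frac{k-s}{2}$, such that
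\[
(d+tH)\omega=0,\qquad\text{equivalently}\qquad (d+mH)\omega_m(\tau)=0\ \text{ for all }m.
\]
Let $\cJ^s(M,H)$ be the group of series $\sum_m[\omega_m(\tau)]y^m$, with $[\omega_m(\tau)]\in H^*(M,mH)$, that come from such cocycles. The even and odd groups of \cite{HM20} correspond to $s=0$ and $s=-1$. Let $\cJ^s_\times(M,H)$ be the quotient obtained by discarding the term $m=0$, and put $\cJ_\times=\bigoplus_s\cJ^s_\times$. This is a module over $\cM[t]$.

To compute it, regard $t$ as a variable of degree $-2$, and consider the graded complexes
\[
C(M,H)=(\Omega^*(M)[t],\,d+tH),\qquad C_c(M,H)=(\Omega^*_c(M;\mathrm{or})[t],\,d-tH).
\]
The second consists of compactly supported forms with values in the orientation bundle. Let $R(M,H)$ and $R_c(M,H)$ be their cohomologies modulo $\C[t]$-torsion.

\begin{lemma}\label{rees}
Suppose that the de Rham cohomology of $M$ is finite-dimensional.

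(i) $R(M,H)$ and $R_c(M,H)$ are finitely generated graded free $\C[t]$-modules. For $m\ne0$, setting $t=m$ gives $R(M,H)/(t-m)\cong H^*(M,mH)$.

(ii) The pairing $\int_M\alpha\wedge\beta$ between $R(M,H)$ and $R_c(M,H)$, with values in $\C[t]$, is perfect.
\end{lemma}
\begin{proof}
(i) Let $V$ be the cohomology of $C(M,H)$. The long exact sequence for multiplication by $t$ embeds $V/tV$ in $H^*(M)$. The degrees of $V$ are bounded above and $t$ lowers the degree, so $V$ is finitely generated by the graded Nakayama lemma. The same argument applies to $C_c$, by Poincar\'e duality.

As $V$ is graded, its torsion is killed by a power of $t$. So for $m\ne0$, the element $t-m$ acts injectively on $V$ and bijectively on the torsion. The long exact sequence for multiplication by $t-m$ now gives $H^*(M,mH)=V/(t-m)=R(M,H)/(t-m)$.

(ii) By Stokes' theorem, the pairing defines a chain map $C\to\Hom_{\C[t]}(C_c,\C[t])$, up to a shift of degree. Modulo $t$ it is a quasi-isomorphism, by Poincar\'e duality. Hence $t$ acts bijectively on the cohomology of its cone. This cohomology is bounded above in degree, so it vanishes. Now apply the universal coefficient theorem over $\C[t]$, whose Ext term is torsion.
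\end{proof}

\begin{proposition}\label{coordinates}
Suppose that the de Rham cohomology of $M$ is finite-dimensional. Let $r_1(t),\dots,r_b(t)$ be homogeneous cocycles, of degrees $d_1,\dots,d_b$, which give a basis of $R(M,H)$. Then
\[
\bigoplus_{j=1}^b\bar J_{(d_j-s)/2}\longrightarrow\cJ^s_\times(M,H),\qquad (f_j)\longmapsto\sum_{m\ne0}\sum_jf_{j,m}(\tau)\,[r_j(m)]\,y^m
\]
is an isomorphism.
\end{proposition}
\begin{proof}
Letting $t$ act on $f_j$ as the Euler operator, $\sum_jr_j(t)f_j$ is a Jacobi cocycle of degree $s$ with the displayed expansion. By Lemma \ref{rees}(i), the classes $[r_j(m)]$ form a basis of $H^*(M,mH)$ for each $m\neq0$. So the map is well defined and injective.

By Lemma \ref{rees}(ii) there are cocycles $r_j^\vee(t)=\sum_kt^k\beta_{j,k}$ in $C_c(M,H)$ with $\int_Mr_i\wedge r_j^\vee=\delta_{ij}$, where $\beta_{j,k}$ has degree $\dim M-d_j+2k$. Given a Jacobi cocycle $\omega$ of degree $s$, put
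\[
f_j=\sum_kt^k\int_M\omega^{[d_j-2k]}\wedge\beta_{j,k}.
\]
This is a scalar Jacobi form of weight $\frac{d_j-s}2$, and it is zero if this number is not an integer. Its Fourier coefficients are $f_{j,m}=\int_M\omega_m\wedge r_j^\vee(m)$. For $m\ne0$, the functionals $\int_M(\cdot)\wedge r_j^\vee(m)$ vanish on $(d+mH)$-exact forms and are dual to the basis $[r_j(m)]$. Therefore $[\omega_m]=\sum_jf_{j,m}[r_j(m)]$, and the map is surjective.
\end{proof}

Now let $(Z,H)$, $(\hat Z,\hat H)$ be a T-dual pair of rank $n$. As in \cite{HM20}, the {\bf graded Hori maps} $LT$ and $\widehat{LT}$ act on the coefficient of $y^m$ by $T_m$ and $\hat T_m$.

\begin{theorem}\label{jacobi}
(i) $LT$ maps $\cJ^s(Z,H)$ to $\cJ^{s-n}(\hat Z,\hat H)$, and likewise for $\widehat{LT}$. Moreover
\[
\widehat{LT}\circ LT=\pm\Big(y\frac{\partial}{\partial y}\Big)^n,\qquad LT\circ\widehat{LT}=\pm\Big(y\frac{\partial}{\partial y}\Big)^n .
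\]

(ii) Suppose that $X$ has finite-dimensional de Rham cohomology, and let $b=\dim H^*(Z,H)$. There are homogeneous bases $(r_j)$ of $R(Z,H)$ and $(\hat r_j)$ of $R(\hat Z,\hat H)$, and integers $0\le e_j\le n$ for $1\le j\le b$, such that in the coordinates of Proposition \ref{coordinates}
\begin{equation}\label{normalform}
LT\,(f_j)_j=(t^{e_j}f_j)_j,\qquad \widehat{LT}\,(f_j)_j=(\pm t^{n-e_j}f_j)_j .
\end{equation}
The map $LT:\cJ_\times(Z,H)\to\cJ_\times(\hat Z,\hat H)$ is injective. Its cokernel is the free $\cM$-module with basis
\[
\hat r_j\cdot t^kg_i,\qquad 1\le j\le b,\quad 0\le k<e_j,\quad 0\le i<|S| .
\]

(iii) If $X$ is closed and oriented, then the multiset $\{e_j\}$ is invariant under $e\mapsto n-e$, and the cokernel has rank $|S|\,nb/2$. In particular, $LT$ is an isomorphism on $\cJ_\times$ if and only if $H^*(Z,H)=0$.
\end{theorem}

\begin{proof}
(i) Replace $m$ by $t$ in \eqref{hori}. Since $t\Phi$ has degree zero, this gives $\C[t]$-linear chain maps $T$ and $\hat T$ of degree $-n$ between $C(Z,H)$ and $C(\hat Z,\hat H)$. They are polynomials in $t$ whose coefficients are continuous operators on forms. With $t$ acting as the Euler operator, they therefore carry Jacobi cocycles of degree $s$ to Jacobi cocycles of degree $s-n$, and they induce $LT$ and $\widehat{LT}$.

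The inclusion of the $\T$-invariant forms is a quasi-isomorphism for $d$. Filtering by form degree, it is also one for $d+mH$ and for $d+tH$. So it suffices to compute $\hat TT$ on an invariant form. Such a form $\omega(A)$ is a polynomial in the $A_i$ with coefficients in $\Omega^*(X)$. Write $A'$ for the connection on the last factor of $Z\times_X\hat Z\times_XZ$. Then
\[
\hat TT\omega=\int_{\hat\T}\int_\T\omega(A)\wedge\exp\Big(t\sum_i(A_i'-A_i)\wedge\hat A_i\Big)
=t^n\int_{\hat\T}\int_\T\omega(A)\wedge\prod_i\big((A'_i-A_i)\wedge\hat A_i\big),
\]
because only the term containing every $\hat A_i$ contributes. The product is annihilated by each $A_i'-A_i$, so we may replace $\omega(A)$ by $\omega(A')$. Now only the term containing every $A_i$ contributes, and we obtain $\pm t^n\omega(A')$. The other composition is symmetric.

(ii) The maps $T$ and $\hat T$ induce homogeneous maps between the free modules $R(Z,H)$ and $R(\hat Z,\hat H)$, and both compositions are $\pm t^n$. Hence both modules have rank $b$, and $T$ is injective. In homogeneous bases the entries of $T$ are monomials in $t$. Row and column reduction, always pivoting on a nonzero entry of lowest order in $t$, gives homogeneous bases with $Tr_j=t^{e_j}\hat r_j$. Then $t^{e_j}\hat T\hat r_j=\pm t^nr_j$, so $e_j\le n$ and $\hat T\hat r_j=\pm t^{n-e_j}r_j$. Setting $t=m\ne0$ gives
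\[
T_m[r_j(m)]=m^{e_j}[\hat r_j(m)],\qquad \hat T_m[\hat r_j(m)]=\pm m^{n-e_j}[r_j(m)],
\]
which is \eqref{normalform}. The statements about the kernel and cokernel follow from Lemma \ref{free}.

(iii) Now $Z$ and $\hat Z$ are closed and oriented, so the substitution $t\mapsto-t$ identifies $C$ with $C_c$ on each of them. Let $\hat T^-:C_c(\hat Z,\hat H)\to C_c(Z,H)$ be the map that corresponds to $\hat T$. For homogeneous $\alpha$ and $\beta$,
\[
\int_{\hat Z}T\alpha\wedge\beta=\pm\int_{Z\times_X\hat Z}\alpha\wedge\beta\wedge e^{-t\Phi}=\pm\int_Z\alpha\wedge\hat T^-\beta .
\]
By Lemma \ref{rees}(ii), $T$ is the transpose of $\hat T^-$ up to signs, so the two maps have the same elementary divisors. These are the $t^{e_j}$ for $T$ and the $t^{n-e_j}$ for $\hat T^-$. This proves the symmetry, and hence $\sum_je_j=nb/2$.
\end{proof}

\begin{remark}\label{weights}
For $n=1$, part (i) sends the even group $\cJ^0$ of \cite{HM20} to the odd group $\cJ^{-1}$, as asserted there. It sends the odd group to $\cJ^{-2}$, whereas \cite[Theorem 2.2(ii)]{HM20} has $\cJ^0$ as the target. The shift is necessary. Take $X$ to be a point, and let $f$ be $\wp'$ times a nonzero weakly holomorphic modular form of weight $-2$. Then $fA\in\cJ^{-1}$, while $LT(fA)=f$ has weight $1$ rather than $0$. That $\partial/\partial z$ raises the weight is also noted in \cite{CFL}.
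\end{remark}

\begin{remark}
Let $Z=S^3$ with $H=0$, so that $\hat Z=S^2\times S^1$ and $\hat H=F\wedge\hat A$. Then $T(1)=t\hat A$ and $T(F\wedge A)=F$, so $(e_1,e_2)=(1,0)$. For $S=\{0\}$ the cokernel is generated by $\wp\hat A$, whose formal preimage comes from the non-elliptic function $\zeta$. The same example shows that level zero must be discarded, since $H^*(S^3)$ and $H^*(S^2\times S^1)$ have different dimensions.
\end{remark}

\begin{remark}
Let $X$ be closed and oriented, with $b\ne0$. By \eqref{normalform}, enlarging $\bar J$ to a $\C[t]$-module of formal series in the $y^m$, $m\ne0$, makes $LT$ bijective exactly when $t$ is invertible on the larger module. The smallest choice is $\bar J[t^{-1}]$. For $S=\{0\}$ it is spanned over $\cM$ by the series
\[
\sum_{m\ne0}\frac{m^k\,y^m}{1-q^m},\qquad k\in\Z .
\]
For $k\ge1$ these give $\wp$ and its derivatives. For $k<0$ they are the sums of polylogarithms over $q^\Z$ that underlie the elliptic polylogarithms (cf.\ \cite{Za}).
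\end{remark}

\section{Graded Hori maps in twisted K-theory}\label{secK}

\subsection{The main theorem}
Fix a T-duality triple of rank $n$ over $X$. For $m\in\Z$ define the $K^0(X)$-linear maps
\begin{align*}
T_m&=\hat p_!\,(mu)_*\,p^*:K^*(Z,mH)\to K^{*-n}(\hat Z,m\hat H),\\
\hat T_m&=p_!\,(-mu)_*\,\hat p^*:K^*(\hat Z,m\hat H)\to K^{*-n}(Z,mH).
\end{align*}
The {\bf integral graded Hori maps} $LT$ and $\widehat{LT}$ act by $T_m$ and $\hat T_m$ on the coefficient of $y^m$. For a line bundle $L$, let $[m]_L$ be the Laurent polynomial $(L^m-1)/(L-1)$. The Jackson derivative of \eqref{introjackson} is then given by $\nabla_Ly^m=[m]_L\,y^m$.

\begin{theorem}\label{integral}
Let $X$ be a connected CW complex of dimension at most $2N+1$.

(i) For every $m\in\Z$, the line bundles $\hat L_i^m$ act trivially on $K^*(Z,mH)$, and the $L_i^m$ act trivially on $K^*(\hat Z,m\hat H)$. Moreover
\[
\widehat{LT}\circ LT=\pm\nabla_{\hat L_1}\cdots\nabla_{\hat L_n},\qquad LT\circ\widehat{LT}=\pm\nabla_{L_1}\cdots\nabla_{L_n}.
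\]

(ii) Let $m\ne0$, and let $E=E_n(m,N)$ be as in \eqref{E}. Then
\[
\frac{E}{m^n}\,\hat T_mT_m=\pm E,\qquad \frac{E}{m^n}\,T_m\hat T_m=\pm E .
\]
In particular, $E$ annihilates the kernel and cokernel of $T_m$, and $T_m$ is an isomorphism after inverting $m$.

(iii) For every $n\geq1$ and $N\geq0$ there is a triple of rank $n$ over $\CP^N$ such that, for every $m\ne0$, the cokernel of $T_m$ has an element of order exactly $E_n(m,N)$.
\end{theorem}

By (ii) and (iii), for $m\neq0$ the Euler identity $\hat T_mT_m=\pm m^n$ holds for all triples of rank $n$ over all such $X$ if and only if
\[
\fl{\frac N{\ell-1}}\le(n-1)\,v_\ell(m)\qquad\text{for every prime }\ell\mid m .
\]

\subsection{A model kernel}
Choose a $2$-cocycle $c$ on $\CP^\infty$ and a $1$-cochain $a$ on the universal circle bundle $S^\infty$ such that $\delta a=c$ and $a$ restricts to the standard generator on a fibre. Let $\xi$ be the line bundle with Chern class $[c]$. Consider
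\[
B=(\CP^N)^n,\qquad r:\T\times(S^{2N+1})^n\to\T\times B,\qquad \iota:B=1\times B\hookrightarrow\T\times B .
\]
Here $r$ is a principal $\hat\T$-bundle. Let $c_i,a_i,\xi_i$ come from the $i$-th factor, choose cocycles representing the $\theta_i$, and put
\[
\sigma_0=\sum_i\theta_i\cup c_i,\qquad v_0=-\sum_i\theta_i\cup a_i .
\]
Then $\delta v_0=r^*\sigma_0$, and $\sigma_0$ and $v_0$ vanish over $1\times B$. So we have a map $\iota_!:K^0(B)\to K^n(\T\times B,m\sigma_0)$ and a class
\[
\kappa^0_m=r_!\big((mv_0)_*1\big)\in K^{-n}(\T\times B,m\sigma_0)=K^n(\T\times B,m\sigma_0).
\]

\begin{lemma}\label{model}
We have $\iota_!(\xi_i^m-1)=0$ for each $i$, and
\[
\kappa_m^0=\pm\,\iota_!\big([m]_{\xi_1}\cdots[m]_{\xi_n}\big).
\]
For $n=1$, write $x=\xi-1$ and $[m]=[m]_{1+x}$. Then $\iota_!$ induces an isomorphism
\begin{equation}\label{wang}
\Z[[x]]/(x^{N+1},\,x[m])\cong K^1(S^1\times\CP^N,m\sigma_0).
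\end{equation}
\end{lemma}
\begin{proof}
The data in rank $n$ are the external product of $n$ copies of the data in rank one, so we may assume $n=1$. The twist $m\sigma_0$ is obtained from the trivial twist on $[0,1]\times B$ by gluing the ends with $\xi^m$ or its inverse. Mayer--Vietoris gives the exact sequence
\[
K^0(B)\xrightarrow{\ \xi^m-1\ }K^0(B)\xrightarrow{\ \iota_!\ }K^1(S^1\times B,m\sigma_0)\longrightarrow K^1(B)=0 .
\]
As $K^0(B)=\Z[[x]]/(x^{N+1})$ and $\xi^m-1=x[m]$, this proves the first assertion and \eqref{wang}.

All these constructions commute with restriction to smaller projective spaces. Work first over $\CP^{N+1}$, and write $\kappa^0_m=\iota_!P(x)$ there. The bundle $r^*\xi$ is trivial, so $x\kappa_m^0=0$ by the projection formula. Thus $xP\in(x^{N+2},x[m])$, and so $P\in(x^{N+1},[m])$. Restricting to $\CP^N$, where $x^{N+1}$ and $x[m]$ vanish in \eqref{wang}, we obtain
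\[
\kappa^0_m=k\,\iota_![m]\qquad\text{for some }k\in\Z .
\]
If $m=0$ this proves the claim, since $[0]=0$.

To find $k$ when $m\ne0$, restrict to a point of $\CP^N$. There $(mv_0)_*1=\mathcal P^m=1+m(\mathcal P-1)$, where $\mathcal P$ is a line bundle on $S^1\times S^1$ whose Chern class is a generator. We have $r_!1=0$ and $r_!(\mathcal P-1)=\pm\iota_!1$ in $K^1(S^1)\cong\Z$. Hence $km=\pm m$, and $k=\pm1$ with a sign independent of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{integral}}
Statements (i) and (ii) for $\hat Z$ follow from those for $Z$, applied to the reversed triple.

\begin{proof}[Proof of (i)]
Let $Y=Z\times_XZ$, with projections $\pr_1,\pr_2$ and diagonal $\Delta:Z\to Y$. Let $W=Z\times_X\hat Z\times_XZ$, and write $r:W\to Y$ for the projection. Let $u_1$ and $u_2$ be the pullbacks of $u$ to $W$ through the first and the second copy of $Z$. Put
\[
\sigma=\pr_2^*H-\pr_1^*H,\qquad v=u_1-u_2 .
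\]
Then $\delta v=r^*\sigma$, and $\sigma$ and $v$ vanish over the diagonal. Let $\kappa_m=r_!((mv)_*1)\in K^{-n}(Y,m\sigma)$. For $\eta\in K^*(Z,mH)$, base change and the projection formula give
\begin{equation}\label{conv}
\hat T_mT_m\eta=\pm\,\pr_{2!}(\pr_1^*\eta\cdot\kappa_m).
\end{equation}
Since $\pr_1\Delta=\pr_2\Delta=\mathrm{id}$, we also have
\begin{equation}\label{diag}
\pr_{2!}(\pr_1^*\eta\cdot\Delta_!\lambda)=\pm\lambda\eta\qquad\text{for }\lambda\in K^0(Z).
\end{equation}
It is therefore enough to prove that, in $K^n(Y,m\sigma)$,
\begin{equation}\label{goal}
\Delta_!(\hat L_i^m-1)=0,\qquad\kappa_m=\pm\,\Delta_!\big([m]_{\hat L_1}\cdots[m]_{\hat L_n}\big).
\end{equation}

Identify $Z\times\T$ with $Y$ by $(z,g)\mapsto(z,zg)$. The diagonal becomes $Z\times1$, and $W$ becomes $(Z\times_X\hat Z)\times\T$. By cellular approximation, $\hat Z$ is classified by a map $f:X\to B$, and then $f^*\xi_i=\hat L_i$. The map
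\[
\varphi:Y\to\T\times B,\qquad\varphi(z,g)=(g,f(\pi z)),
\]
is covered by a map of $\hat\T$-bundles $W\to\T\times(S^{2N+1})^n$.

Both $(\sigma,v)$ and $\varphi^*(\sigma_0,v_0)$ are $3$-cocycles of the mapping cone
\[
\mathcal C^k=C^k(Y,\Delta Z)\oplus C^{k-1}(W,r^{-1}\Delta Z),\qquad (\gamma,w)\longmapsto(\delta\gamma,\ r^*\gamma-\delta w).
\]
We claim that they are cohomologous. By the K\"unneth theorem,
\[
H^*(\mathcal C)=H^*(p)\otimes H^*(\T,1),
\]
where $H^*(p)$ is the relative cohomology of the $\hat\T$-bundle $p:Z\times_X\hat Z\to Z$. The space $Z$ is connected. So the Serre spectral sequence shows that $H^k(p)=0$ for $k\le1$, and that restriction to a point of $Z$ gives $H^2(p)\cong H^1(\hat\T)$. Consequently restriction to $\{z\}\times\T$ is an isomorphism
\[
H^3(\mathcal C)\cong H^1(\hat\T)\otimes H^1(\T)\cong H^2(\T\times\hat\T,\T\vee\hat\T).
\]
It sends a cocycle $(\gamma,w)$ to the class of $w-w|_{\T\times1}$ on the fibre $\T\times\hat\T$.

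On this fibre $v=u|_{1\times\hat\T}-u$. By \eqref{poincare}, the image of $(\sigma,v)$ is therefore $-\sum_i\theta_i\cup\hat\theta_i$. Since $a_i$ restricts to $\hat\theta_i$, the image of $\varphi^*(\sigma_0,v_0)$ is the same. This proves the claim.

Thus there is $(\gamma,w)\in\mathcal C^2$ with
\[
\sigma-\varphi^*\sigma_0=\delta\gamma,\qquad v-\varphi^*v_0=r^*\gamma-\delta w .
\]
By the second equation and base change, the isomorphism $(m\gamma)_*:K^*(Y,m\varphi^*\sigma_0)\to K^*(Y,m\sigma)$ carries $\varphi^*\kappa_m^0$ to $\kappa_m$. It commutes with $\Delta_!$, because $\gamma$ vanishes on the diagonal. Finally $\varphi^*\iota_!=\Delta_!\pi^*f^*$. So \eqref{goal} is the pullback of Lemma \ref{model}.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $x_i=\hat L_i-1$. Each $x_i$ vanishes on the $1$-skeleton of $X$, so any product of $N+1$ of them vanishes in $K^0(X)$. Together with (i), this makes $K^*(Z,mH)$ a module over
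\begin{equation}\label{Lambda}
\Lambda=\Z[x_1,\dots,x_n]\big/\big((x_1,\dots,x_n)^{N+1},\ x_1[\,|m|\,]_1,\dots,x_n[\,|m|\,]_n\big),
\end{equation}
where $[k]_i=[k]_{1+x_i}$. By (i), $\hat T_mT_m$ acts as $\pm\prod_i[m]_i$. In $\Lambda$ we have $[-m]_i=-(1+x_i)^{-m}[m]_i=-[m]_i$, so we may assume $m>0$. The assertion is then Lemma \ref{arith}(ii).
\end{proof}

\begin{proof}[Proof of (iii)]
First let $n=1$, and use the model itself. Take $Z=S^{2N+1}$ with $H=0$, take $\hat Z=S^1\times\CP^N$ with $\hat H=\sigma_0$, and let $u=v_0$. This is a T-duality triple, since $v_0$ represents $[a]\cup\theta$ on a fibre. Here $\hat p=r$, so $T_m(1)=\kappa^0_m$. By Lemma \ref{model}, $T_m$ maps $K^0(S^{2N+1})=\Z$ onto the subgroup generated by $[m]$ in the group \eqref{wang}.

For general $n$, take the product with $n-1$ copies of the rank one triple over a point. For that triple, $T_m$ sends $1\in K^0(S^1)$ to $m$ times a generator of $K^1(S^1)$, and a generator of $K^1(S^1)$ to $\pm1$. By the K\"unneth theorem, the cokernel of $T_m$ for the product has the direct summand
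\[
\Z[[x]]/(x^{N+1},\ x[m],\ m^{n-1}[m]).
\]
This ring is unchanged by $m\mapsto-m$. Suppose that an integer $k$ is zero in it. Setting $x=0$ shows that $m^n\mid k$, and Lemma \ref{arith}(i) shows that $E_1(m,N)\mid k$. The least common multiple of these two numbers is $E_n(m,N)$. Together with (ii), this shows that $1$ has order exactly $E_n(m,N)$.
\end{proof}

\subsection{The index}
The following is the integral counterpart of Theorem \ref{jacobi}(iii). We use Poincar\'e duality in twisted K-theory \cite{Tu}, which together with the universal coefficient theorem gives this statement: on a closed spin$^c$ manifold $M$, the pairing $K^*(M,H)\times K^*(M,-H)\to\Z$, given by the product and the push-forward to a point, is unimodular modulo torsion.

\begin{corollary}\label{index}
Let $X$ be a closed connected spin$^c$ manifold, let $m\ne0$, and let $b$ be the rank of $K^0(Z,mH)\oplus K^1(Z,mH)$. Modulo torsion, $T_m$ is injective and its image has index $|m|^{nb/2}$. In particular, $T_m$ is not surjective if $b\neq0$ and $|m|\ge2$.
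\end{corollary}
\begin{proof}
Work modulo torsion. By Theorem \ref{integral}(ii), both compositions of $T_m$ and $\hat T_m$ are $\pm m^n$. So the two lattices have rank $b$, and $|\det T_m|\,|\det\hat T_m|=|m|^{nb}$.

The manifolds $Z$ and $\hat Z$ are spin$^c$. By the projection formula, $\langle T_m\eta,\eta'\rangle$ and $\langle\eta,\hat T_{-m}\eta'\rangle$ both agree, up to sign, with the push-forward of $(mu)_*(p^*\eta\cdot\hat p^*\eta')$ to a point. Hence $|\det T_m|=|\det\hat T_{-m}|$. Complex conjugation reverses twists and commutes up to sign with framed push-forwards, so $|\det\hat T_{-m}|=|\det\hat T_m|$. Therefore $|\det T_m|^2=|m|^{nb}$.
\end{proof}

\appendix
\section{The arithmetic of the polynomials $[m]$}

Let $m\ge1$ and $[m]=((1+x)^m-1)/x$. For prime powers $m$, part (i) below is the order of the canonical class in the K-theory of a lens space, found by Kawaguchi and Sugawara \cite[Theorem 1.1]{KS}. We give a proof because its estimate is needed for part (ii).

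\begin{lemma}\label{arith}
(i) The additive order of $1$ in $\Z[x]/(x^{N+1},[m])$ is
\[
E_1(m,N)=m\prod_{\ell\mid m}\ell^{\lfloor N/(\ell-1)\rfloor}.
\]

(ii) Let $E=E_n(m,N)$. In the ring $\Lambda$ of \eqref{Lambda}, we have $\dfrac{E}{m^n}\,[m]_1\cdots[m]_n=E$.
\end{lemma}

\begin{proof}
(i) An integer $k$ lies in $(x^{N+1},[m])$ if and only if the coefficients of $k/[m]\in\Q[[x]]$ are integers up to degree $N$. Only primes dividing $m$ occur in the denominators of $1/[m]$. Fix such a prime $\ell$, and write $v=v_\ell$.

The coefficient of $x^j$ in $[m]/m$ is $\gamma_j=\frac1{j+1}\binom{m-1}{j}$, and
\begin{equation}\label{val}
v(\gamma_j)\ge-v(j+1)\ge-\frac j{\ell-1}.
\end{equation}
The second inequality is strict unless $j=0$ or $j=\ell-1$. For these two values both inequalities are equalities, because $\binom{m-1}{\ell-1}\equiv(-1)^{\ell-1}\pmod\ell$.

Adjoin to $\Z_\ell$ an element $\varpi$ with $\varpi^{\ell-1}=\ell$, and substitute $x=\varpi w$. Then $[m]/m$ has integral coefficients as a polynomial in $w$, and modulo $\varpi$ it equals $1+\varepsilon w^{\ell-1}$ with $\varepsilon\ne0$. So its inverse has integral coefficients, and these are units in the degrees divisible by $\ell-1$. Thus the coefficient of $x^j$ in $1/[m]$ has valuation at least $-v(m)-\lfloor j/(\ell-1)\rfloor$, with equality when $\ell-1$ divides $j$. This proves (i).

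(ii) It suffices to prove the identity in $\Lambda\otimes\Z_{(\ell)}$ for each prime $\ell$. If $\ell\nmid m$, then each $[m]_i$ is a unit. Hence $x_i=0$ and $[m]_i=m$, and the identity is clear.

Suppose that $\ell\mid m$. The constant term of $\frac E{m^n}\prod_i[m]_i$ is $E$, and its terms of degree greater than $N$ vanish in $\Lambda$. Consider a monomial $x^\alpha$ with $1\le|\alpha|\le N$. Its coefficient is $E\prod_i\gamma_{\alpha_i}$. By \eqref{val}, and since valuations of rational numbers are integers, this coefficient has valuation at least
\[
v(E)-\fl{\frac{|\alpha|}{\ell-1}}\ \ge\ v(m)+\fl{\frac N{\ell-1}}-\fl{\frac{|\alpha|}{\ell-1}}\ \ge\ v(m)+\fl{\frac{N-|\alpha|}{\ell-1}} .
\]
Choose $i$ with $\alpha_i\ge1$. By (i), with $N-|\alpha|$ in place of $N$, the coefficient lies in the ideal $(x_i^{N-|\alpha|+1},[m]_i)$ of $\Z_{(\ell)}[x_i]$. Both generators of this ideal annihilate $x^\alpha$ in $\Lambda$. So every nonconstant term vanishes.
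\end{proof}

\end{document}
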